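\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Oe}{\Omega_1}
\newcommand{\Ot}{\Omega_2}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof of Hadamard Type Asymptotics for\\ Neumann Eigenvalues in $C^{1,\alpha}$ Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kozlov and Thim showed that Hadamard's formula for Neumann eigenvalues holds in $C^{1,\alpha}$ domains with the remainder $O(d^{1+\alpha})$, where $d$ is the Hausdorff distance to the perturbed domain. We give a short proof of this theorem. One domain is mapped onto the other by a deformation confined to a boundary layer of width $d^{1-\alpha}$, after which the formula follows from one integration by parts and the min-max principle. No estimates for solutions in the perturbed domain are needed.
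\end{abstract}

\section{Introduction}

The purpose of this article is to prove by elementary means the asymptotic formula of Kozlov and Thim~\cite{KT} for the Neumann eigenvalues of a perturbed $C^{1,\alpha}$ domain.

Formulas which express the shift of an eigenvalue as an integral of the normal displacement of the boundary go back to Hadamard~\cite{Had}. For smooth domains they are a standard tool in shape optimization; see Henrot~\cite{Hen}, and Soko\l{}owski and Zol\'esio~\cite{SZ}. Less regular domains were treated by Kozlov~\cite{Koz} and Kozlov and Thim~\cite{KT2} for the Dirichlet problem, and in~\cite{KT} and Thim~\cite{Thim} for the Neumann problem.

Let $\Oe$ and $\Ot$ be bounded domains in $\R^n$, $n\ge2$, at Hausdorff distance $d$ from each other. We write $\Lambda_1(\Omega_j)\le\Lambda_2(\Omega_j)\le\cdots$ for the eigenvalues, repeated according to multiplicity, of the weak form of
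\begin{equation}\label{eq:neumann}
\left\{
\begin{aligned}
&-\Delta u=\Lambda u &&\mbox{in }\Omega_j,\\
&\partial_\nu u=0 &&\mbox{on }\partial\Omega_j.
\end{aligned}\right.
\end{equation}
The domain $\Oe$ is fixed and of class $C^{1,\alpha}$, $0<\alpha<1$, with outward unit normal $\nu$. The domain $\Ot$ is a Lipschitz perturbation of $\Oe$: where $\partial\Oe$ is the graph of $f_i^{(1)}$, the boundary $\partial\Ot$ is the graph of a Lipschitz function $f_i^{(2)}$ (see Section~\ref{s:setting}), and
\begin{equation}\label{eq:h}
\partial\Ot=\{x+h(x)\nu(x): x\in\partial\Oe\},\qquad |h|\le Md,
\end{equation}
with $h$ measurable and $M$ a fixed constant. Neither domain has to contain the other. Two conditions on the slope of the perturbation appear in~\cite{KT}, namely
\begin{equation}\label{eq:A}
|\nabla(f_i^{(2)}-f_i^{(1)})|\le Md^\alpha\quad\mbox{for every } i
\end{equation}
and
\begin{equation}\label{eq:B}
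h\mbox{ is Lipschitz and }|\nabla h|\le Md^\alpha .
\end{equation}
The following is Theorem~1.1 of~\cite{KT}. It is proved there, as Corollary~6.17, with both conditions in force. We need only one of them.

\begin{theorem}\label{t:main}
Let $\Oe$ and $\Ot$ be as above, and suppose that \eqref{eq:A} or \eqref{eq:B} holds. Let $\Lambda=\Lambda_{p+1}(\Oe)=\cdots=\Lambda_{p+J}(\Oe)$ be an eigenvalue of multiplicity $J$ with eigenspace $X$, and let $\kappa_1\le\cdots\le\kappa_J$ be the eigenvalues of the problem
\begin{equation}\label{eq:kappa}
\kappa\int_{\Oe}\vp\psi\,dx=\int_{\partial\Oe}h\bigl(\nabla\vp\cdot\nabla\psi-\Lambda\vp\psi\bigr)\,dS
\quad\mbox{for all }\psi\in X,
\end{equation}
where $\vp\in X$. There are positive constants $d_0$ and $C$, depending only on $\Oe$ with its charts, $\alpha$, $M$, and $\Lambda$, such that for $d\le d_0$,
\begin{equation}\label{eq:main}
|\Lambda_{p+k}(\Ot)-\Lambda-\kappa_k|\le Cd^{1+\alpha},\qquad k=1,2,\ldots,J.
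\end{equation}
\end{theorem}

\noindent
Applying the theorem to the neighbors of $\Lambda$ shows that $\Ot$ has no other eigenvalues near $\Lambda$.

The proof in~\cite{KT} combines an abstract perturbation theorem for operators in different Hilbert spaces with nontangential maximal function estimates in Lipschitz domains and a biharmonic extension operator. The later papers~\cite{Thim,KT2} also rest on an abstract theorem and maximal function estimates. We use none of these tools, and write instead $\Ot=\Phi(\Oe)$ with $\Phi(x)=x+V(x)$ and $|DV|\le Cd^\alpha$. Expanding in the Lipschitz norm of $V$ would give the remainder $O(d^{2\alpha})$, which is too large. However, the eigenfunctions of $\Oe$ have bounded gradients, so the second order terms are controlled by $\int|DV|^2\,dx$. If $V$ is cut off at distance $\delta$ from the boundary, this integral is at most $C(d^\alpha+d/\delta)^2\delta$, and the choice $\delta=d^{1-\alpha}$ gives exactly $d^{1+\alpha}$.

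Apart from this choice of layer, the ingredients are known. Transplanting to a fixed domain and integrating by parts as in Rellich~\cite{Rel} is the classical route to Hadamard's formula; see~\cite{SZ}, and Lamberti and Lanza de Cristoforis~\cite{LL} for multiple Neumann eigenvalues. The closest method is that of Barbatis, Burenkov, and Lamberti~\cite{BBL}, who obtain stability estimates by measuring the deformation in an integral Sobolev norm and using bounds for the gradients of eigenfunctions. Our min-max step is a variant of the lemma on small eigenvalues of Colin de Verdi\`ere~\cite{CdV}, which Felli, Liverani, and Ognibene~\cite{FLO} apply to Neumann problems in perforated domains.

Sections~\ref{s:setting}--\ref{s:spectral} contain the whole proof under~\eqref{eq:A}, and hence of the result in~\cite{KT}. Section~\ref{s:compl} has two complements. The first treats the case when only~\eqref{eq:B} is assumed. The second shows that the remainder in the abstract theorem of~\cite{KT} needs a correction, and proves the corrected statement.

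\section{Setting: Perturbation of Domains}\label{s:setting}

Throughout, $d$ is small, and $c$, $C$, and the constants in $O(\cdot)$ depend only on the data listed in Theorem~\ref{t:main}. The norms of $L^2(\Oe)$ and $H^1(\Oe)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_{H^1}$.

We quote one standard regularity result: \emph{a Neumann eigenfunction of a bounded $C^{1,\alpha}$ domain is $C^1$ up to the boundary.} Indeed, it is bounded (Davies~\cite[Section~2.4]{Dav}), and bounded weak solutions of the Neumann problem in such a domain have a H\"older continuous gradient (Lieberman~\cite[Theorem~2]{Lie}). This is used only for the fixed domain $\Oe$. Since $X$ is finite dimensional, it gives
\begin{equation}\label{eq:reg}
|\vp|+|\nabla\vp|\le C\|\vp\|\quad\mbox{on }\overline{\Oe}\mbox{ for every }\vp\in X.
\end{equation}
In particular, $\kappa_k=O(d)$.

The charts are as follows. The boundary $\partial\Oe$ is covered by finitely many fixed cylinders $Z_i=\{|y'|<a_i,\ |y_n|<b_i\}$, each with its own orthogonal coordinates. The two domains agree outside these cylinders, and in the doubled cylinder $2Z_i$ the domain $\Omega_j$ is given by $y_n>f_i^{(j)}(y')$. Here $|f_i^{(j)}|\le b_i/2$, both functions have Lipschitz constant at most $M$, and $f_i^{(1)}\in C^{1,\alpha}$. A point of the lower graph lies within distance $d$ of the region above the upper graph, so $|f_i^{(2)}-f_i^{(1)}|\le(1+M)d$ in $Z_i$. Thus the domains differ only within distance $Cd$ of $\partial\Oe$. In particular, the bound $h=O(d)$ in~\eqref{eq:h} is automatic when $h$ is the signed distance to $\partial\Oe$, as it is in~\cite{KT}.

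It is convenient to glue the charts together. Fix a smooth partition of unity $\chi_++\chi_-+\sum_i\chi_i=1$ on $\R^n$, subordinate to the sets $\R^n\setminus\overline{\Oe}$, $\Oe$, and $Z_i$, and put
\[
r_j=\chi_+-\chi_-+\sum_i\chi_i\,\bigl(f_i^{(j)}(y')-y_n\bigr),\qquad j=1,2.
\]
Then $r_j$ is negative in $\Omega_j$, zero on $\partial\Omega_j$, and positive elsewhere. The function $r_1$ belongs to $C^{1,\alpha}(\R^n)$, equals $1$ outside a compact set, and satisfies $\nabla r_1=|\nabla r_1|\nu\ne0$ on $\partial\Oe$. If~\eqref{eq:A} holds, then
\begin{equation}\label{eq:r}
|r_2-r_1|\le Cd\quad\mbox{and}\quad|\nabla(r_2-r_1)|\le Cd^\alpha\quad\mbox{in }\R^n.
\end{equation}
By~\eqref{eq:h}, $r_2$ vanishes at $x+h(x)\nu(x)$. We shall only use that
\begin{equation}\label{eq:rh}
r_2\bigl(x+h(x)\nu(x)\bigr)=O(d^{1+\alpha})\quad\mbox{for }x\in\partial\Oe.
\end{equation}

\section{Main Results}\label{s:results}

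The proof consists of a geometric statement and a spectral one. In both, $\Phi(x)=x+V(x)$. By the contraction principle, $\Phi$ is a bi-Lipschitz bijection of $\R^n$ as soon as $|DV|\le1/2$.

\begin{lemma}\label{l:V}
Suppose that $r_2$ is a Lipschitz function satisfying \eqref{eq:r} and \eqref{eq:rh}. Then there is a Lipschitz vector field $V$ on $\R^n$ such that $\Phi(\Oe)=\{r_2<0\}$ and
\begin{equation}\label{eq:V}
|DV|\le Cd^\alpha,\qquad\int_{\R^n}|DV|^2\,dx\le Cd^{1+\alpha},\qquad V\cdot\nu=h+O(d^{1+\alpha})\mbox{ on }\partial\Oe.
\end{equation}
\end{lemma}

\begin{proposition}\label{p:eig}
If a Lipschitz vector field $V$ satisfies \eqref{eq:V}, then
\[
\Lambda_{p+k}(\Phi(\Oe))=\Lambda+\kappa_k+O(d^{1+\alpha}),\qquad k=1,2,\ldots,J.
\]
\end{proposition}

\noindent
Since $\Ot=\{r_2<0\}$, these two statements prove Theorem~\ref{t:main} under~\eqref{eq:A}.

\section{Proof of Lemma~\ref{l:V}}

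By~\eqref{eq:r} and the H\"older continuity of $\nabla r_1$, if $y$ and $z$ are within distance $O(d)$ of $x$, then
\begin{equation}\label{eq:flat}
r_j(y)-r_j(z)=\nabla r_1(x)\cdot(y-z)+O(d^\alpha|y-z|),\qquad j=1,2.
\end{equation}

We first move the level sets of $r_1$ to those of $r_2$. Fix a neighborhood $U=\{|r_1|<c\}$ of $\partial\Oe$ and a smooth vector field $N$ on $\R^n$ with $N\cdot\nabla r_1\ge1$ in $U$; a multiple of a mollification of $\nabla r_1$ will do. For $x\in U$, the function $t\mapsto r_2(x+tN(x))-r_1(x)$ is $O(d)$ at $t=0$ and increases with slope at least $1/2$ on a fixed interval around $0$. It therefore has a unique zero $t(x)$ in this interval, and $t(x)=O(d)$. With $W=tN$, we have
\[
r_2(x+W(x))=r_1(x),\qquad x\in U.
\]
Subtract these identities at two points $x,y\in U$ with $|x-y|\le d$, and apply~\eqref{eq:flat} to both sides. This gives
\[
\nabla r_1(x)\cdot\bigl(W(x)-W(y)\bigr)=O(d^\alpha)\bigl(|x-y|+|W(x)-W(y)|\bigr).
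\]
Since $W(x)-W(y)=(t(x)-t(y))N(x)+O(d|x-y|)$, it follows that
\[
|t(x)-t(y)|\le Cd^\alpha\bigl(|x-y|+|t(x)-t(y)|\bigr).
\]
The last term can be absorbed. Hence $W$ is locally Lipschitz in $U$, and $|DW|\le Cd^\alpha$.

Next, fix a smooth function $\theta$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and put
\[
V=\theta(r_1/\delta)\,W,\qquad\delta=d^{1-\alpha},
\]
with $V=0$ outside $U$. Then $|DV|\le Cd^\alpha+Cd/\delta\le Cd^\alpha$. The field $V$ is supported in the layer $\{|r_1|\le2\delta\}$, which has measure $O(\delta)$, so $\int|DV|^2\,dx\le Cd^{2\alpha}\delta=Cd^{1+\alpha}$.

Where $|r_1|\le\delta$ we have $r_2\circ\Phi=r_1$, and elsewhere $|r_2\circ\Phi-r_1|\le Cd<\delta<|r_1|$. Thus $r_2\circ\Phi$ and $r_1$ have the same sign everywhere, which proves that $\Phi(\Oe)=\{r_2<0\}$.

Finally, let $x\in\partial\Oe$ and use~\eqref{eq:flat} with $j=2$, $y=\Phi(x)$, and $z=x+h(x)\nu(x)$. Since $r_2(y)=0$ and~\eqref{eq:rh} holds, we obtain $|\nabla r_1|\,(V\cdot\nu-h)=O(d^{1+\alpha})$ at $x$. This is the last assertion in~\eqref{eq:V}.\qed

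\section{Proof of Proposition~\ref{p:eig}}\label{s:spectral}

Put $g=\det D\Phi$ and $A=g\,(D\Phi)^{-1}(D\Phi)^{-T}$, so that
\begin{equation}\label{eq:Ag}
g=1+\dv V+O(|DV|^2),\qquad A=(1+\dv V)I-DV-DV^T+O(|DV|^2).
\end{equation}
For $u,v\in H^1(\Oe)$, define
\[
q_1(u,v)=\int_{\Oe}(\nabla u\cdot\nabla v-\Lambda uv)\,dx,\qquad
q_2(u,v)=\int_{\Oe}(A\nabla u\cdot\nabla v-\Lambda guv)\,dx.
\]
By a change of variables, the numbers $\Lambda_j(\Phi(\Oe))-\Lambda$ are the min-max values of the quotient $q_2(u,u)/\int_{\Oe}gu^2\,dx$ on $H^1(\Oe)$.

\subsection{Estimates of $q_2$}

Let $\vp\in X$ and $v\in H^1(\Oe)$, and denote by $Q(\vp)$ the right-hand side of~\eqref{eq:kappa} with $\psi=\vp$. We claim that
\begin{align}
q_2(v,v)&=q_1(v,v)+O(d^\alpha)\|v\|_{H^1}^2,\label{eq:vv}\\
q_2(\vp,v)&=O(d^{(1+\alpha)/2})\|\vp\|\,\|v\|_{H^1},\label{eq:pv}\\
q_2(\vp,\vp)&=Q(\vp)+O(d^{1+\alpha})\|\vp\|^2.\label{eq:pp}
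\end{align}
The coefficients of $q_2-q_1$ are $O(|DV|)$, which gives~\eqref{eq:vv}. Since $q_1(\vp,v)=0$, the same fact and~\eqref{eq:reg} give $|q_2(\vp,v)|\le C\|\vp\|\,\|DV\|\,\|v\|_{H^1}$, and~\eqref{eq:pv} follows from~\eqref{eq:V}.

To prove~\eqref{eq:pp}, put $e=|\nabla\vp|^2-\Lambda\vp^2$. From $q_1(\vp,\vp)=0$, \eqref{eq:Ag}, \eqref{eq:reg}, and~\eqref{eq:V},
\[
q_2(\vp,\vp)=\int_{\Oe}\bigl(e\dv V-2(DV\,\nabla\vp)\cdot\nabla\vp\bigr)\,dx+O(d^{1+\alpha})\|\vp\|^2.
\]
Because $\Delta\vp=-\Lambda\vp$, the integrand is the divergence of the Rellich field
\[
F=eV-2(V\cdot\nabla\vp)\nabla\vp.
\]
This field is locally Lipschitz in $\Oe$, is continuous on $\overline{\Oe}$, and has bounded divergence. We may therefore apply the divergence theorem in $\{r_1<-s\}$ and let $s\downarrow0$. As $\partial_\nu\vp=0$, the integral equals
\[
\int_{\partial\Oe}F\cdot\nu\,dS=\int_{\partial\Oe}e\,V\cdot\nu\,dS=Q(\vp)+O(d^{1+\alpha})\|\vp\|^2.
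\]

\subsection{The Min-Max Argument}

Write $H^1(\Oe)=H_-\oplus X\oplus H_+$, where $H_-$ and $H_+$ are the closed spans of the eigenfunctions with eigenvalues below and above $\Lambda$, respectively. The sum is orthogonal in $L^2(\Oe)$, $\dim H_-=p$, and there is $c_0>0$ such that
\[
\pm q_1(v,v)\ge c_0\|v\|_{H^1}^2\quad\mbox{for }v\in H_\pm .
\]
Fix $k$, and let $u=\vp+v$ with $\vp\in X$ and $v\in H_\pm$. Since $\kappa_k=O(d)$ and $g=1+O(d^\alpha)$,
\[
\kappa_k\int_{\Oe}gu^2\,dx=\kappa_k\|\vp\|^2+O(d^{1+\alpha})\|\vp\|^2+O(d)\|v\|^2.
\]
Combining this with \eqref{eq:vv}--\eqref{eq:pp}, and using Young's inequality for the mixed term, we obtain
\begin{equation}\label{eq:key}
q_2(u,u)-\kappa_k\int_{\Oe}gu^2\,dx=\bigl(Q(\vp)-\kappa_k\|\vp\|^2\bigr)+q_1(v,v)+R,
\end{equation}
where $|R|\le Cd^{1+\alpha}\|\vp\|^2+c_0\|v\|_{H^1}^2$. Note also that $\|\vp\|^2\le2\int_{\Oe}gu^2\,dx$.

Let $\vp_1,\ldots,\vp_J$ be orthonormal eigenvectors of~\eqref{eq:kappa} corresponding to $\kappa_1,\ldots,\kappa_J$. On the space $H_-\oplus\spn\{\vp_1,\ldots,\vp_k\}$, of dimension $p+k$, the bracket in~\eqref{eq:key} is nonpositive and $q_1(v,v)\le-c_0\|v\|_{H^1}^2$. Hence the quotient $q_2(u,u)/\int_{\Oe}gu^2\,dx$ is at most $\kappa_k+Cd^{1+\alpha}$ there. On the space $\spn\{\vp_k,\ldots,\vp_J\}\oplus H_+$, of codimension $p+k-1$, both signs are reversed, and the quotient is at least $\kappa_k-Cd^{1+\alpha}$. The min-max value with index $p+k$ lies between these two bounds.\qed

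\section{Complements}\label{s:compl}

\subsection{The Case of a Condition on $h$ Alone}

Suppose now that~\eqref{eq:B} holds in place of~\eqref{eq:A}. We enclose $\Ot$ between two domains to which Section~\ref{s:results} applies.

Extend $h$ to a Lipschitz function on $\R^n$ with $|h|\le Cd$ and $|\nabla h|\le Cd^\alpha$. Let $w$ be the mollification of $|\nabla r_1|$ at scale $d$, so that $w=|\nabla r_1|+O(d^\alpha)$ and $|\nabla w|\le Cd^{\alpha-1}$. Then $r=r_1-wh$ satisfies~\eqref{eq:r} in place of $r_2$. It also satisfies~\eqref{eq:rh}, since by~\eqref{eq:flat},
\[
r(x+h\nu)=-wh+|\nabla r_1|h+O(d^{1+\alpha})=O(d^{1+\alpha}),\qquad x\in\partial\Oe .
\]
Choose a constant $L$ such that $|r|<Ld^{1+\alpha}$ on $\partial\Ot$, and put $\Omega^\pm=\{r<\pm Ld^{1+\alpha}\}$. Lemma~\ref{l:V} and Proposition~\ref{p:eig}, applied to $r\mp Ld^{1+\alpha}$, show that
\begin{equation}\label{eq:pm}
\Lambda_{p+k}(\Omega^\pm)=\Lambda+\kappa_k+O(d^{1+\alpha}).
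\end{equation}
In each $Z_i$ we have $\partial r/\partial y_n\le-c$ in a fixed neighborhood of $\partial\Oe$. Outside that neighborhood, $r$ has the sign of $r_1$ and $|r|\ge c$. Hence $\Omega^-\subset\Ot\subset\Omega^+$, and the set $\Omega^+\setminus\Omega^-$ lies in the cylinders, where its vertical sections have length $O(d^{1+\alpha})$.

We finish by restricting eigenfunctions, as in Burenkov and Davies~\cite{BD}. Let $G'\subset G$ be two of these three domains. The one-dimensional Sobolev inequality on the vertical sections of $G\cap Z_i$ gives
\[
\int_{G\setminus G'}u^2\,dx\le Cd^{1+\alpha}\|u\|_{H^1(G)}^2,\qquad u\in H^1(G).
\]
Use the first $p+k$ eigenfunctions of $G$ as trial functions in $G'$. Restriction does not increase the Dirichlet integral, so $\Lambda_{p+k}(G')\le\Lambda_{p+k}(G)+Cd^{1+\alpha}$ provided that $\Lambda_{p+k}(G)\le C$. Applying this first to $\Ot\subset\Omega^+$ and then to $\Omega^-\subset\Ot$, we deduce~\eqref{eq:main} from~\eqref{eq:pm}.\qed

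\subsection{The Remainder in the Abstract Formula}

The abstract theorem of~\cite{KT} was not used above, but it too can be treated by the min-max principle. Its setting is as follows. Let $H_1$ and $H_2$ be closed subspaces of a Hilbert space, and let $S\colon H_1\to H_2$ be the restriction of the orthogonal projector onto $H_2$. Let $K_j$ be positive self-adjoint operators on $H_j$, where $K_1$ is compact with distinct eigenvalues $\lambda_1^{-1}>\lambda_2^{-1}>\cdots$ and eigenspaces $X_1,X_2,\ldots$. Fix $m$ and suppose that, for a small $\eps$,
\[
\|K_2-SK_1S^*\|^2\le\eps\quad\mbox{and}\quad\|\vp-S\vp\|^2\le\eps\|\vp\|^2\mbox{ for }\vp\in X_1+\cdots+X_m.
\]
Put $B=K_2S-SK_1$. Let $\tau_k$ be the eigenvalues of the form $\lambda_m(B\vp,K_2S\vp)$ relative to $\|S\vp\|^2$ on $X_m$, and let $t_k$ be the eigenvalues of $K_2$ near $\sigma=\lambda_m^{-1}$, both in increasing order. Theorem~3.2 of~\cite{KT}, in the arXiv version, states that
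\begin{equation}\label{eq:abs}
t_k=\sigma+\tau_k+O(\rho+|\tau_k|\eps),
\end{equation}
where $\rho$ is the maximum of $\lambda_m(\|K_2B\vp\|^2+\eps\|B\vp\|^2)$ over unit vectors in $X_m$.

This $\rho$ is too small in general. Take $H_1=H_2=\ell^2$, $K_1e_j=e_j/j$, and $m=1$. For a large integer $l$, put $s=1/l$, and let $K_2$ be $K_1$ conjugated by the rotation through the angle $\arcsin s$ in the plane of $e_1$ and $e_l$. Then $t_1=\sigma=1$, we may take $\eps=s^2$, and
\[
\tau_1=-(1-s)s^3,\qquad\rho=2(1-s)^2s^4.
\]
This contradicts~\eqref{eq:abs} as $l\to\infty$. The quantity $\rho_*$ below repairs the statement, and it is the one actually estimated in the proof of Lemma~6.9 in~\cite{KT}.

\begin{proposition}
Formula \eqref{eq:abs} holds for $k=1,\ldots,\dim X_m$, with a constant depending only on $K_1$ and $m$, if $\rho$ is replaced by $\rho_*=\max\{(K_2B\vp,B\vp):\vp\in X_m,\ \|\vp\|=1\}$.
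\end{proposition}

\begin{proof}
The nonzero eigenvalues of $SK_1S^*$ are those of the form $\|SK_1^{1/2}v\|^2$. This form is at most $(K_1v,v)$ on $H_1$ and at least $(1-\eps)(K_1v,v)$ on $X_1+\cdots+X_m$. By the min-max principle, $K_2$ has $\dim X_m$ eigenvalues within $O(\eps^{1/2})$ of $\sigma$, and the rest of its spectrum stays at a fixed distance from $\sigma$. Let $E$ be the spectral projector for these eigenvalues. For $\vp\in X_m$ and $u=S\vp$,
\[
(K_2-\sigma)u=B\vp=(K_2-SK_1S^*)u+SK_1(S^*S\vp-\vp).
\]
This has norm $O(\eps^{1/2})\|u\|$, because $S^*S\vp-\vp$ is the projection of $S\vp-\vp$ onto $H_1$. Hence $\|u-Eu\|^2\le C\eps\|u\|^2$, and $E$ maps $SX_m$ bijectively onto the range of $E$.

With $\gamma(t)=\lambda_mt(t-\sigma)$, the form defining $\tau_k$ is $(\gamma(K_2)u,u)$. On the rest of the spectrum we have $|\gamma(t)|\le Ct(t-\sigma)^2$, so by the spectral theorem,
\[
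(\gamma(K_2)u,u)=(\gamma(K_2)Eu,Eu)+O\bigl((K_2B\vp,B\vp)\bigr).
\]
Since $\gamma$ increases near $\sigma$, the min-max principle gives $\tau_k=(1+O(\eps))\gamma(t_k)+O(\rho_*)$. Finally, $\gamma(t_k)=t_k-\sigma+\lambda_m(t_k-\sigma)^2$. The last term is $O(\rho_*)$, since $t_k(t_k-\sigma)^2\|Eu\|^2\le(K_2B\vp,B\vp)$ when $Eu$ is an eigenvector for $t_k$.
\end{proof}

\end{document}
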